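\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage{times}
\usepackage{bbm}
\usepackage{enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exe}{Example}[section]

\title{A sharp moment bound for independent coherent opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent We find the best constant in an inequality for powers of degree differences. If $(U,V,E)$ is a bipartite graph with $|U|=|V|=n$, then for every $r>0$
$$\sum_{u\in U,\ v\in V}|\deg(u)-\deg(v)|^r \ \le \ \max\Big\{2^{-r},\ \frac{2(r+1)^{r+1}}{(r+2)^{r+2}}\Big\}\cdot n^{r+2}.$$
We deduce that the same constant is the largest possible value of $\mathbb{E}|X-Y|^r$ for coherent and independent $X$ and $Y$. This settles, for all exponents, the independent case of a problem of Burdzy and Pitman on the moments of the spread of two opinions.
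\end{abstract}

\section{Introduction}

Consider an event $A$ in a probability space $(\Omega,\mathcal{F},\mathbb{P})$ and two $\sigma$-fields $\mathcal{G},\mathcal{H}\subset\mathcal{F}$. The random variables
$$X=\mathbb{P}(A|\mathcal{G}), \ \ \ \ \ Y=\mathbb{P}(A|\mathcal{H})$$
model the opinions about $A$ of two experts with different information, and any pair of this form is called coherent. Let $\mathcal{C}$ be the class of coherent pairs, over all probability spaces, and put
$$\mathcal{C}_{\mathcal{I}}=\{(X,Y)\in\mathcal{C}:\ X \text{ and } Y \text{ are independent}\}.$$
In economics, independent opinions are studied under the name of private private information \cite{HST}.

The tails of the spread $|X-Y|$ are well understood. For $\delta\in(\frac12,1]$, the largest value of $\mathbb{P}(|X-Y|\ge\delta)$ over $\mathcal{C}$ is $\frac{2(1-\delta)}{2-\delta}$, by a theorem of Burdzy and Pal \cite{BPal}. Over $\mathcal{C}_{\mathcal{I}}$ it is $2\delta(1-\delta)$, as conjectured by Burdzy and Pitman \cite{BP} and proved by Cichomski and Petrov \cite{CP}.

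Following Dubins and Pitman \cite{DP}, Burdzy and Pitman \cite[Section 5]{BP} also ask for the largest expectation of a given function of $(X,Y)$, with or without independence, and they single out the function $|X-Y|^r$. For $r\le 2$ the answer is $2^{-r}$ in both classes \cite{ABST, thesis}. Cichomski \cite{thesis} studied the supremum over $\mathcal{C}_{\mathcal{I}}$ for higher exponents. He restated it in terms of bipartite graphs and Ferrers diagrams and obtained, for integer $r$, the upper bound
\begin{equation}\label{old}
\frac{2r}{(r+1)(r+2)}+2^{-r}-2^{-r-1}\,\frac{r(r+3)}{(r+1)(r+2)}.
\end{equation}
Later, Cichomski and Os\k{e}kowski \cite{CO} showed that the supremum over $\mathcal{C}$ is asymptotic to $\frac{2}{er}$ as $r\to\infty$; see also \cite{ABS} for a duality approach to problems over $\mathcal{C}$. We determine the supremum over $\mathcal{C}_{\mathcal{I}}$ for every $r$. Set
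$$M_r=\max_{0\le\delta\le1}2\delta^{r+1}(1-\delta)=\frac{2(r+1)^{r+1}}{(r+2)^{r+2}}, \ \ \ \ \ \ C_r=\max\{2^{-r},M_r\}.$$

\begin{thm}\label{main} For every $r>0$ we have
$$\sup_{(X,Y)\in\mathcal{C}_{\mathcal{I}}}\mathbb{E}|X-Y|^r \ = \ C_r,$$
and the supremum is attained.
\end{thm}

\noindent We have $C_r=2^{-r}$ for $r\le r_0$ and $C_r=M_r$ for $r\ge r_0$, where $r_0\approx2.4035$. Below $r_0$ it is best to tell one expert everything and the other nothing. Above $r_0$ it is best to let $A$ be the intersection of two independent events, each observed by one expert. For instance, $C_3=0.16384$, whereas (\ref{old}) gives $0.36875$.

For $r\ge r_0$, no bound valid on the whole of $\mathcal{C}$ can imply the theorem. Indeed, the extremal pairs of \cite{BPal} have $r$-th moment at least $\frac{2(1-\delta)}{2-\delta}\delta^r$, which exceeds $2\delta^{r+1}(1-\delta)$ for $\delta<1$. Integrating the tail bound of \cite{CP} is not sharp either, since different thresholds have different extremal pairs.

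We take the plan of the proof from \cite{CP}: first prove a sharp inequality for the degrees of a bipartite graph, and then apply it to graphs sampled from a coherent pair. The inequality that we need is the following.

\begin{thm}\label{graph} Let $G=(U,V,E)$ be a bipartite graph with $U=\{u_1,\dots,u_n\}$ and $V=\{v_1,\dots,v_n\}$. For every $r>0$ we have
\begin{equation}\label{bound}
\sum_{1\le i,j\le n}|\deg(u_i)-\deg(v_j)|^r \ \le \ C_r\,n^{r+2}.
\end{equation}
\end{thm}

Theorem \ref{graph} is proved in Section 2. As in \cite{thesis}, it suffices to consider Ferrers diagrams. The new step is to show, by a second-order perturbation argument, that an optimal diagram is a rectangle or the complement of one. Shifting and local perturbation have been used before to maximize sums of powers of degrees, see Ahlswede and Katona \cite{AK} and Reiher and Wagner \cite{RW}. Section 2 closes with the extremal examples and a consequence for arbitrary graphs. Section 3 contains the sampling argument and the proof of Theorem \ref{main}.

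\section{Powers of degree differences in bipartite graphs}

The derivative of $\log(2^rM_r)$ in $r$ is $\log\frac{2(r+1)}{r+2}>0$. Also $2^rM_r<1$ at $r=\frac{12}{5}$, because $(17/11)^{17}<1637<(22/5)^5$. Hence the equation $M_r=2^{-r}$ has exactly one positive root $r_0$, and $r_0>\frac{12}{5}$. By the power mean inequality, (\ref{bound}) for $r=\frac{12}{5}$ implies (\ref{bound}) for all smaller $r$. Until the end of the proof of Theorem \ref{graph} we therefore assume that $r\ge\frac{12}{5}$, and we write
$$s=r-2\ge\tfrac25, \ \ \ \ \ \ \sigma=r-1=s+1.$$

A \emph{staircase} in the square $[0,N]^2$ is a path $\Gamma$ from $(0,N)$ to $(N,0)$ made of finitely many segments of positive length, which go alternately right and down. Let $\mu$ be the measure that gives the height of each horizontal segment a mass equal to its length. Let $\nu$ be the measure that gives the abscissa of each vertical segment a mass equal to its length. Both have total mass $N$. We define
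$$J(\Gamma)=\iint|y-x|^r\,\mu(dy)\,\nu(dx).$$
The first and the last segment of $\Gamma$ lie on the boundary of the square. The remaining ones are called \emph{inner}. An inner segment can be shifted slightly in either perpendicular direction, with its two neighbours lengthened or shortened to match. We call $\Gamma$ \emph{stable} if $J$, as a function of the positions of the inner segments, has a local maximum at $\Gamma$. Dilations preserve stability. The reflections in the two diagonals of the square preserve both stability and $J$.

We begin with necessary conditions for stability. Put
$$f(y)=\int|y-x|^s\,\nu(dx), \ \ \ \ \ \ g(x)=\int|y-x|^s\,\mu(dy).$$
Given two segments $S_1,S_2$ of $\Gamma$, let $K_{ij}$ be the mean of $|y-x|^s$, where $y$ is the height of a uniform point of $S_i$ and $x$ is the abscissa of an independent uniform point of $S_j$. Let
$$Q(p,q)=p^2K_{11}+pq(K_{12}+K_{21})+q^2K_{22}.$$

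\begin{lemma}\label{var} Let $S_1,S_2$ be distinct inner segments of a stable staircase, and let $p,q\in\mathbb{R}$.
\begin{enumerate}
\item If $S_1,S_2$ are horizontal, with heights $h_1,h_2$ and lengths $w_1,w_2$, then
\begin{equation}\label{parallel}
p^2\,\frac{f(h_1)}{w_1}+q^2\,\frac{f(h_2)}{w_2} \ \le \ 2Q(p,q).
\end{equation}
\item Suppose that $S_1$ goes from $(a-w,h)$ to $(a,h)$ and $S_2$ goes from $(a,h)$ to $(a,h-m)$. Let $\xi$ have density $2(w-t)/w^2$ on $[0,w]$ and let $\eta$ have density $2(m-t)/m^2$ on $[0,m]$. Put $\bar g=\mathbb{E}g(a-\xi)$ and $\bar f=\mathbb{E}f(h-\eta)$. Then $w\bar g=m\bar f$ and
\begin{equation}\label{corner}
p^2\,\frac{f(h)}{w}+q^2\,\frac{g(a)}{m}+pq\,\frac{\bar g}{m} \ \le \ 2Q(p,q).
\end{equation}
\end{enumerate}
\end{lemma}
\noindent \textit{Proof}: Let $\varphi(t)=|t|^r/(r(r-1))$, so that $\varphi''(t)=|t|^s$, and let
$$\Psi(x,y)=\int\varphi'(y-t)\,\nu(dt)-\int\varphi'(t-x)\,\mu(dt).$$
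Then $\partial_y\Psi=f(y)$ and $\partial_x\Psi=g(x)$. Take another staircase $\tilde\Gamma$, with measures $\tilde\mu,\tilde\nu$. Let $\chi$ be the indicator of the region below $\tilde\Gamma$ minus the indicator of the region below $\Gamma$. For every $C^1$ function $\psi$,
$$\int\psi\,d(\tilde\mu-\mu)=\iint\psi'(y)\chi(x,y)\,dx\,dy, \ \ \ \ \ \int\psi\,d(\tilde\nu-\nu)=\iint\psi'(x)\chi(x,y)\,dx\,dy.$$
Since $J$ is bilinear in $(\mu,\nu)$, this gives
\begin{equation}\label{exact}
\frac{J(\tilde\Gamma)-J(\Gamma)}{r(r-1)}=\iint\Psi\chi \ - \ \iiiint|y-x'|^s\,\chi(x,y)\,\chi(x',y')\,dx\,dy\,dx'\,dy'.
\end{equation}
Now let $\tilde\Gamma$ be obtained by shifting $S_1$ and $S_2$, upwards or to the right, by $\varepsilon p/|S_1|$ and $\varepsilon q/|S_2|$. Then $\chi$ consists of two thin strips of signed areas $\varepsilon p$ and $\varepsilon q$. In case 2 there is also a rectangle at $(a,h)$, of signed area $\varepsilon^2pq/(wm)$. Thus (\ref{exact}) equals
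$$\varepsilon(p\Psi_1+q\Psi_2)+\frac{\varepsilon^2}{2}\big(L-2Q(p,q)\big)+o(\varepsilon^2),$$
where $\Psi_i$ is the mean of $\Psi$ over $S_i$. In case 1, $L$ is the left-hand side of (\ref{parallel}). In case 2,
$$L=p^2\,\frac{f(h)}{w}+q^2\,\frac{g(a)}{m}+2pq\,\frac{\Psi(a,h)}{wm}.$$
Stability forces $\Psi_1=\Psi_2=0$ and $L\le2Q(p,q)$. It remains to note that in case 2
$$\Psi(a,h)=\Psi(a,h)-\Psi_1=\frac1w\int_0^w(w-t)\,g(a-t)\,dt=\frac{w\bar g}{2},$$
and in the same way $\Psi(a,h)=\Psi(a,h)-\Psi_2=m\bar f/2$. \qed

\begin{lemma}\label{two} A stable staircase has at most one inner horizontal segment contained in the half-plane $\{y\ge x\}$.
\end{lemma}
\noindent \textit{Proof}: Suppose that $S_1,S_2$ are two such segments, with $h_1>h_2$. If $(x_1,h_1)\in S_1$ and $(x_2,h_2)\in S_2$, then $x_1\le x_2\le h_2$, and so
$$0\le(h_1-x_1)(h_2-x_2)\le(h_1-x_2)(h_2-x_1).$$
Raising this to the power $s$ and averaging, we get $K_{11}K_{22}\le K_{12}K_{21}$. Hence
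$$Q(K_{21},-K_{11})=K_{11}(K_{11}K_{22}-K_{12}K_{21})\le0.$$
On the other hand $K_{21}>0$, and $f(h_1)>0$ because the vertical segment that follows $S_1$ has abscissa less than $h_1$. This contradicts (\ref{parallel}). \qed

\medskip

The next lemma is the main step. It says that the first inner corner of a stable staircase cannot lie far above the diagonal.

\begin{lemma}\label{far} Suppose that $\Gamma$ starts with a vertical segment, followed by an inner segment from $(0,h)$ to $(a,h)$ and an inner segment from $(a,h)$ to $(a,h-m)$. If $m\le2(h-a)$, then $\Gamma$ is not stable.
\end{lemma}
\noindent \textit{Proof}: Assume that $\Gamma$ is stable, and dilate it so that $h-a=1$. We apply part 2 of Lemma \ref{var} to the two inner segments. Thus $w=a$, $h=1+w$, $m\le\min(2,1+w)$ and $N=1+w+b$, where $b>0$ is the length of the first segment. We abbreviate $f=f(h)$, $g=g(a)$, and put
$$z=\max(m-1,0)\le1, \ \ \ \ \ \ \ell=\max(1-m,0).$$

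The measure $\nu$ has mass $b$ at $0$, mass $m$ at $a$, and a remainder of mass $1+w-m$. The measure $\mu$ has mass $w$ at $h$ and a remainder of mass $1+b$. Let $\lambda$ be the image of the latter remainder under $y\mapsto v=y-a$. It is carried by $\{v\le1-m\}$, so $|v|\ge z$ on its support. If $m<1$, then the next horizontal segment starts at $(a,a+\ell)$ and is inner. By Lemma \ref{two} it crosses the diagonal, so $\lambda(\{\ell\})\ge\ell$. Consequently
\begin{equation}\label{fg}
f\ge m+b(1+w)^s, \ \ \ \ \ \ g=w+\int|v|^s\lambda(dv)\ge w+\ell^{\sigma}+z^s,
\end{equation}
\begin{equation}\label{gbar}
\bar g=w\,\mathbb{E}(1+\xi)^s+\int\mathbb{E}|v+\xi|^s\,\lambda(dv).
\end{equation}
We have $K_{12}=1$, $K_{11}=k$, $K_{22}=I/m$ and $K_{21}=P/m$, where
$$k=\frac1w\int_0^w(1+x)^sdx, \ \ \ \ \ I=\int_{1-m}^1|v|^sdv, \ \ \ \ \ P=\frac1w\int_0^w\int_{1-m}^1|v+x|^s\,dv\,dx.$$
Taking $p=0$ in (\ref{corner}) gives $g\le2I$. Since $I\le(1+z^\sigma)/\sigma$, it follows from (\ref{fg}) that
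\begin{equation}\label{w}
w\le2I \ \ \ \ \text{and} \ \ \ \ w\le\frac2\sigma+z^s\Big(\frac{2z}{\sigma}-1\Big).
\end{equation}
Taking $p=\theta>0$ and $q=-1$ in (\ref{corner}), and multiplying by $m/\theta$, gives
\begin{equation}\label{star}
\theta\,\frac{mf}{w}+\frac{g-2I}{\theta}+2m(1-\theta k)+2P \ \le \ \bar g \ = \ \frac mw\,\bar f.
\end{equation}
We show that (\ref{star}) fails for a suitable $\theta$.

\medskip

\noindent \textit{Case I: $s\ge1$.} Here (\ref{w}) gives $w\le2/\sigma\le1$. Put $W=wk$. By convexity of $t\mapsto t^s$, for $x\ge0$ we have
$$|v+x|^s\le(1+x)^{s-1}(|v|^s+x)\le(1+x)^s|v|^s+x(1+x)^s.$$
The density of $\xi$ is decreasing, so $\mathbb{E}(1+\xi)^s\le k$. Moreover,
$$\mathbb{E}\,\xi(1+\xi)^s=\frac{2}{w^2}\int_0^{w/2}x(w-x)\big[(1+x)^s+(1+w-x)^s\big]dx\le\frac W3$$
by Chebyshev's integral inequality, as $x(w-x)$ increases on $[0,w/2]$ and the bracket does not. Hence (\ref{gbar}) yields $\bar g\le kg+(1+b)W/3$. We insert this in (\ref{star}) with $\theta=2/(3k)$ and use (\ref{fg}). The result is
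\begin{equation}\label{three}
\Big[\frac{2m^2}{3W}+\frac W6+\frac{2m}{3}\Big]+\Big[2P-3kI+\frac{kz^s}{2}\Big]+b\Big[\frac{2m(1+w)^s}{3W}-\frac W3\Big]\le0.
\end{equation}
The first bracket is at least $4m/3$, by the inequality between the arithmetic and geometric means. We claim that
\begin{equation}\label{claim}
2P-3kI+\frac{kz^s}{2}>-\frac{4m}{3} \ \ \ \ \ \text{and} \ \ \ \ \ W<\frac{8m}{3}.
\end{equation}
In both parts of the verification we use the bound $k\le\int_0^1e^{swu}du$ and the inequality $v+x\ge v(1+x)$, valid for $v\in[0,1]$.

\begin{enumerate}[label=\alph*.]
\item $m\le1$. Then $z=0$, $P\ge kI$ and $W\le2kI$, so it suffices to prove that $kI<4m/3$. From $w\le2I$ we get $2skI\le e^{2sI}-1$, and $sI=s\int_0^m(1-y)^sdy\le1-e^{-sm}$. So it is enough to check that
$$\Theta(t)=\log(1+8t/3)-2+2e^{-t}$$
is positive for $t>0$. We have $\Theta(0)=0$, and $\Theta'(t)$ has the sign of $e^t-2t-\frac34$. This convex function is positive at $0$, negative at $1$ and positive for large $t$. Thus $\Theta$ first increases, then decreases until some $t_1>1$, and then increases again. With $u=t_1+\frac38>\frac{11}{8}$ we have $2e^{-t_1}=1/u$, and so
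$$\Theta(t_1)=\log\frac{8u}{3}+\frac1u-2>\log\frac{11}{3}+\frac{8}{11}-2>0.$$

\item $m\ge1$. Let $t=s/\sigma\in[\frac12,1)$. Then $sw\le2t$, and $k/\sigma\le\int_0^1(1-t)e^{2tu}du$. The integrand is nonincreasing in $t\ge\frac12$, so $k/\sigma\le(e-1)/2<\frac89$. In particular $W\le2k/\sigma<8m/3$. Next, $P\ge k/\sigma$, $I=(1+z^\sigma)/\sigma$ and $z^s/2\ge z^\sigma/\sigma$. Therefore
$$2P-3kI+\frac{kz^s}{2}\ge-\frac k\sigma(1+2z^\sigma)>-\frac89(1+2z)\ge-\frac43(1+z)=-\frac{4m}{3}.$$
\end{enumerate}
This proves (\ref{claim}). Finally, as $w\le 1$,
$$\frac{W}{(1+w)^s}\le\int_0^w\frac{1+x}{1+w}\,dx\le\frac34.$$
Together with $m>3W/8$, this shows that the third bracket in (\ref{three}) is positive. So (\ref{three}) is false.

\medskip

\noindent \textit{Case II: $\frac25\le s<1$.} Here (\ref{w}) gives $w\le4/\sigma-1=(3-s)/(1+s)$, whence $sw\le1$. We take $\theta=1$ in (\ref{star}) and write the result in two ways:
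\begin{equation}\label{G}
\frac mw\,f+2\Delta\le\bar g-g,
\end{equation}
\begin{equation}\label{F}
g+2\Delta\le\frac mw\,(\bar f-f),
\end{equation}
where
$$\Delta=P-I-m(k-1)=\frac1w\int_0^w\int_{1-m}^1\Big(|v+x|^s-|v|^s-(1+x)^s+1\Big)dv\,dx.$$
By concavity, the integrand is nonnegative for $v\in[0,1]$. For the range $v\in[-z,0]$ we use $k-1\le sw/2\le\frac12$ and
$$\int_{-z}^0|v+x|^sdv\ge\int_{-z/2}^{z/2}|v|^sdv=2^{-s}\,\frac{z^\sigma}{\sigma}.$$
The concave function $4(1-2^{-s})$ equals $2$ at $s=1$ and has slope greater than $1$ there, so it is at most $\sigma$ for $s\le1$. Hence
\begin{equation}\label{Delta}
2\Delta\ge-z-2(1-2^{-s})\frac{z^\sigma}{\sigma}\ge-\frac{3z}{2}.
\end{equation}

Let $c=\frac{2}{\sigma(\sigma+1)}<\frac35$. Then $\mathbb{E}\xi=w/3$, $\mathbb{E}\xi^s=cw^s$ and $\mathbb{E}\eta^s=cm^s$. In (\ref{gbar}) we apply the bound $(v+\xi)^s\le v^s+sv^{s-1}\xi$ to the first term and to a mass $\ell$ of $\lambda$ at $v=\ell$. To the rest of $\lambda$ we apply $|v+\xi|^s\le|v|^s+\xi^s$. This gives
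\begin{equation}\label{gdiff}
\bar g-g\le\frac{sw}{3}(w+\ell^s)+(1-\ell+b)\,cw^s.
\end{equation}
The atoms of $\nu$ at $0$ and $a$ contribute nonpositively to $\bar f-f$, because $|1+w-\eta|\le1+w$ and $|1-\eta|\le1$. Applying subadditivity to the rest of $\nu$, we get
\begin{equation}\label{fdiff}
\bar f-f\le(1+w-m)\,cm^s.
\end{equation}
We now combine (\ref{fg}) and (\ref{Delta}) either with (\ref{G}) and (\ref{gdiff}), or with (\ref{F}) and (\ref{fdiff}). Four possibilities arise.

\begin{enumerate}[label=\alph*.]
\item $m\le1$, $w\le m$. We have $s(w+\ell^s)\le s(m+1-sm)\le s(2-s)\le1$. So (\ref{G}) gives $m+b\le\frac m3+\frac35(m+b)$, which is false.

\item $m\le1$, $w\ge m$. Now (\ref{F}) gives $w+\ell^2\le\frac35(w+\ell)$. As $w\ge1-\ell$, this implies $\ell^2-\ell+\frac25\le0$, which is false for every real $\ell$.

\item $m\ge1$, $w\le1$. Here (\ref{G}) gives $(1+z)^2+b-\frac{3z}{2}\le\frac13+\frac35(1+b)$. This is false, since the left-hand side is at least $1+b$.

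\item $m\ge1$, $w\ge1$. As $z^s\ge z$, (\ref{F}) gives $w-\frac z2\le(w-z)\,cm^\sigma/w$. The function $2^\sigma c$ is log-convex in $\sigma$ and is less than $\frac85$ at $\sigma=\frac75$ and at $\sigma=2$. By convexity in $z$ it follows that $cm^\sigma=c(1+z)^\sigma\le\frac35+z$. Thus
$$(w-z)\Big(w-z-\frac35\Big)+\frac{zw}{2}\le0.$$
If $z<\frac25$, then the first term is positive. If $z\ge\frac25$, then the first term is at least $-\frac{9}{100}$ and the second is at least $\frac15$. So the inequality is false.
\end{enumerate}
We have reached a contradiction in every case. \qed

\medskip

It remains to treat rectangles whose corner is close to the diagonal.

\begin{lemma}\label{rect} If $h/2<a<h<1$, then the staircase in $[0,1]^2$ with vertices $(0,1)$, $(0,h)$, $(a,h)$, $(a,0)$, $(1,0)$ is not stable.
\end{lemma}
\noindent \textit{Proof}: Write $a=xh$ with $x\in(\frac12,1)$, and put $y=1-x$. Then
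\begin{align*}
J&=a(1-h)h^r+h(1-a)a^r+ah(h-a)^r\\
&=h^{r+1}(x+x^r)-h^{r+2}x(1+x^r-y^r).
\end{align*}
For fixed $x$, the only critical point in $h>0$ is $h=1/R_1(x)$, where
$$R_1(x)=\frac{r+2}{r+1}\cdot\frac{1+x^r-y^r}{1+x^\sigma}.$$
At that point $\log J$ equals a constant plus
$$\Lambda(x)=(r+2)\log(x+x^r)-(r+1)\log\big(x(1+x^r-y^r)\big).$$
So it suffices to show that $\Lambda$ has no local maximum in $(\frac12,1)$. Differentiation gives
$$x\Lambda'(x)=\frac{(r+1)\,\sigma\,(1-x^\sigma)}{2(1+x^r-y^r)}\,\big(R_2(x)-R_1(x)\big), \ \ \ \ \ R_2(x)=\frac r\sigma\cdot\frac{1-x^r-(1+x)y^\sigma}{1-x^\sigma}.$$
We will prove that $R_2'(x)>R_1'(x)$ whenever $R_2(x)=R_1(x)$. Every critical point of $\Lambda$ is then a strict local minimum.

Put $\kappa=1-\frac{2}{r(r+1)}$. We can write
$$\frac\sigma rR_1=\kappa\Big(1-\frac{y(x^\sigma+y^\sigma)}{1+x^\sigma}\Big), \ \ \ \ \ \ \frac\sigma rR_2=1+\frac{y}{1-x^\sigma}\big(x^\sigma-(1+x)y^s\big).$$
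If $R_1(x)=R_2(x)$, then these formulas show that $x^\sigma-(1+x)y^s<0$. The factor $y/(1-x^\sigma)$ is decreasing in $x$, by convexity of $x^\sigma$. Hence at such a point
$$\frac\sigma rR_2'\ge\frac{\sigma y\,x^s+\big(s(1+x)-y\big)y^s}{1-x^\sigma}.$$
On the other hand, since $x^\sigma+y^\sigma\le1+x^\sigma$,
$$\frac{\sigma}{r\kappa}R_1'=\frac{x^\sigma+y^\sigma-\sigma y(x^s-y^s)}{1+x^\sigma}+\frac{\sigma yx^s(x^\sigma+y^\sigma)}{(1+x^\sigma)^2}\le\frac{x^\sigma+ry^\sigma}{1+x^\sigma}.$$
With $\tau=\kappa(1-x^\sigma)/(1+x^\sigma)$, it is therefore enough to show that
$$(\sigma y-\tau x)\,x^s+\big(s(1+x)-y-\tau ry\big)\,y^s>0.$$
The coefficient of $x^s$ is nonnegative, because $\tau\le1-x^\sigma\le\sigma y$. As $x>y$, the left-hand side is at least $y^s\big(2s-\tau(1+\sigma y)\big)$. Since $y<\frac12$, we only need $\tau\le4s/(s+3)$. This is clear for $s\ge1$. For $\frac25\le s\le1$ we have $\kappa\le\frac56$, and so
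$$\tau\le\frac56\tanh\frac{\sigma\log2}{2}\le\frac{3(1+s)}{10}\le\frac{4s}{s+3}.$$
The last inequality holds at $s=\frac25$ and at $s=1$, and hence in between by concavity. \qed

\bigskip

\noindent \textbf{Proof of Theorem \ref{graph}}: Write $\alpha_i=\deg(u_i)$ and $\beta_j=\deg(v_j)$. Suppose that two vertices $u,u'\in U$, with $\deg(u)\ge\deg(u')$, have neighbourhoods that are not nested. Choose a neighbour $v$ of $u'$ that is not adjacent to $u$, and replace the edge $u'v$ by $uv$. The numbers $\beta_j$ do not change and the function $\alpha\mapsto\sum_j|\alpha-\beta_j|^r$ is convex, so the sum in (\ref{bound}) does not decrease. Each such step increases $\sum_i\alpha_i^2$, so the process terminates. After relabelling, we may thus assume that $\alpha_1\ge\dots\ge\alpha_n$ and that $u_i$ is adjacent exactly to $v_1,\dots,v_{\alpha_i}$. The staircase in $[0,1]^2$ with height $\alpha_i/n$ over the interval $(\frac{i-1}{n},\frac in)$ then has
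$$J=n^{-r-2}\sum_{1\le i,j\le n}|\alpha_i-\beta_j|^r.$$

The staircases in $[0,1]^2$ with at most $n$ horizontal segments are parametrized by the compact set of sequences $0=a_0\le a_1\le\dots\le a_n=1$ and $1=h_0\ge h_1\ge\dots\ge h_{n+1}=0$, where $h_i$ is the height over $(a_{i-1},a_i)$. In these coordinates
$$J=\sum_{i=1}^n\sum_{j=0}^n(a_i-a_{i-1})(h_j-h_{j+1})|h_i-a_j|^r$$
is continuous. Let $\Gamma$ be a maximizer. Small shifts of inner segments do not change the number of segments, so $\Gamma$ is stable. We must show that $J(\Gamma)\le C_r$.

Suppose first that $\Gamma$ has at least two inner segments. Let $t_1>\dots>t_d$ be the values of $y-x$ at the corners where two inner segments meet, in their order along $\Gamma$. After a reflection in the diagonal $y=x$, we may assume that $t_1\ge-t_d$. The reflection in the other diagonal preserves $y-x$, so we may also assume that the first segment is vertical. In the notation of Lemma \ref{far}, we then have $h-a=t_1\ge0$. If $d\ge2$, then $m=t_1-t_2\le2t_1$, contrary to Lemma \ref{far}. Hence $d=1$, and $\Gamma$ bounds the rectangle $[0,a]\times[0,h]$, with $m=h$ and $a\le h<1$. Lemma \ref{far} excludes $a\le h/2$, and Lemma \ref{rect} excludes $h/2<a<h$. So $a=h$ and
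$$J(\Gamma)=2h^{r+1}(1-h)\le M_r.$$

If $\Gamma$ has no inner segment, then $J(\Gamma)=0$. If it has exactly one, then by symmetry we may assume that it is horizontal, at a height $h\ge\frac12$. Then
$$J(\Gamma)=(1-h)h^r+h(1-h)^r.$$
For $r=3$ this equals $p(1-2p)\le\frac18$, where $p=h(1-h)$. We distinguish three cases.
\begin{enumerate}[label=\alph*.]
\item $r\le3$. By the power mean inequality, $J(\Gamma)\le(\frac18)^{r/3}=2^{-r}$.
\item $r>3$, $h\le\frac23$. Then $J(\Gamma)\le\frac18(\frac23)^{r-3}\le2\cdot(\frac23)^{r+1}\cdot\frac13\le M_r$.
\item $r>3$, $h\ge\frac23$. Then $(\frac{1-h}{h})^{r-1}\le\frac14\le2h-1$, and so $J(\Gamma)\le2h^{r+1}(1-h)\le M_r$.
\end{enumerate}
Thus $J(\Gamma)\le C_r$ in all cases. \qed

\medskip

The following graphs show that the constant in (\ref{bound}) is best possible for every $r>0$.

\begin{exe} Let $n$ be even, and join half of the vertices of $U$ to all of $V$. Every degree difference equals $n/2$, so the sum in (\ref{bound}) is $2^{-r}n^{r+2}$. Alternatively, join $d$ vertices of $U$ to $d$ vertices of $V$ in all possible ways, and leave the other vertices isolated. The sum is then $2d^{r+1}(n-d)$, which equals $(M_r+o(1))n^{r+2}$ for $d=\lfloor\frac{r+1}{r+2}n\rfloor$.
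\end{exe}

Theorem \ref{graph} also applies to the total irregularity of arbitrary graphs. Its maximum is known for the exponents $1$ and $2$ \cite{ABD, FDKS}, and other exponents are considered in \cite{thesis, KSFD}. (The corresponding problem of counting large degree differences was recently solved by Onishchenko \cite{On}.)

\begin{cor} Let $r\ge r_0$. Every simple graph on $n$ vertices satisfies
$$\sum_{\{u,v\}}|\deg(u)-\deg(v)|^r \ \le \ \frac{(r+1)^{r+1}}{(r+2)^{r+2}}\,n^{r+2},$$
where the sum is over unordered pairs of vertices. The constant is best possible.
\end{cor}
\noindent \textit{Proof}: Apply Theorem \ref{graph} to the bipartite graph in which $u_i$ is joined to $v_j$ whenever the $i$-th and $j$-th vertices of the given graph are adjacent. For sharpness, take a clique on $\lfloor\frac{r+1}{r+2}n\rfloor$ vertices together with isolated vertices, and let $n\to\infty$. \qed

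\section{Proof of the moment bound}

We pass from graphs to coherent pairs by the sampling method of \cite{CP}, which goes back to the random graph model of Lov\'asz and Szegedy \cite{LS}. Since $|x-y|^r$ is continuous, no preliminary discretization is needed.

\bigskip

\noindent \textbf{Proof of Theorem \ref{main}}: Fix $(X,Y)\in\mathcal{C}_{\mathcal{I}}$ and the corresponding event $A$. Assume first that $r\ge1$. Choose a measurable function $\rho:[0,1]^2\to[0,1]$ with $\rho(X,Y)=\mathbb{P}(A|X,Y)$. The tower property gives $\mathbb{E}(\rho(X,Y)|X)=\mathbb{P}(A|X)=X$, and likewise for $Y$. By independence, this means that
\begin{equation}\label{marg}
\mathbb{E}\rho(x,Y)=x, \ \ \ \ \ \ \mathbb{E}\rho(X,y)=y
\end{equation}
for almost all $x$ and $y$, with respect to the laws of $X$ and $Y$.

Let $X_1,\dots,X_n$ be copies of $X$ and let $Y_1,\dots,Y_n$ be copies of $Y$, all mutually independent. Given these variables, join $u_i$ to $v_j$ with probability $\rho(X_i,Y_j)$, independently for all $1\le i,j\le n$. By (\ref{marg}), the conditional law of $\deg(u_i)$ given $X_i$ is binomial with parameters $n$ and $X_i$. The same holds for $\deg(v_j)$ given $Y_j$. Hence
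$$\mathbb{E}\Big|\frac{\deg(u_i)}{n}-X_i\Big|\le\frac{1}{2\sqrt n}, \ \ \ \ \ \ \mathbb{E}\Big|\frac{\deg(v_j)}{n}-Y_j\Big|\le\frac{1}{2\sqrt n}.$$
Each pair $(X_i,Y_j)$ has the law of $(X,Y)$, and $t\mapsto|t|^r$ is $r$-Lipschitz on $[-1,1]$. Applying Theorem \ref{graph} to every realization of the graph, we obtain
$$\mathbb{E}|X-Y|^r \ \le \ \mathbb{E}\Big[\frac{1}{n^{r+2}}\sum_{1\le i,j\le n}|\deg(u_i)-\deg(v_j)|^r\Big]+\frac{r}{\sqrt n} \ \le \ C_r+\frac{r}{\sqrt n}.$$
Letting $n\to\infty$ gives $\mathbb{E}|X-Y|^r\le C_r$. For $r<1$, Jensen's inequality and the case $r=1$ give $\mathbb{E}|X-Y|^r\le2^{-r}=C_r$.

It remains to show that both $2^{-r}$ and $M_r$ are attained. If $\mathbb{P}(A)=\frac12$, $\mathcal{G}=\sigma(A)$ and $\mathcal{H}$ is trivial, then $X=\mathbbm{1}_A$, $Y=\frac12$ and $\mathbb{E}|X-Y|^r=2^{-r}$. Next, as in the example of \cite{BP} for the tail bound, let $B_1,B_2$ be independent events of probability $\delta$, and put $A=B_1\cap B_2$, $\mathcal{G}=\sigma(B_1)$, $\mathcal{H}=\sigma(B_2)$. Then $X=\delta\mathbbm{1}_{B_1}$ and $Y=\delta\mathbbm{1}_{B_2}$ are independent, and
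$$\mathbb{E}|X-Y|^r=2\delta^{r+1}(1-\delta).$$
For $\delta=\frac{r+1}{r+2}$ this equals $M_r$. \qed

\end{document}
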